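# An explicit $K_{4,6}$ in the projective norm graph, and short proofs of the common-neighbourhood bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer, Mészáros, Rónyai and Szabó proved that the projective norm graph $\mathrm{NG}(q,4)$ contains many copies of $K_{4,6}$ when $\gcd(q,6)=1$. We give a one-page proof, in which the vertices are written down from the roots of an irreducible cubic $T^3-T-c$. We also give a short proof of their theorem on the common neighbourhoods of two, three and four vertices of $\mathrm{NG}(q,t)$. As supplements, we treat characteristics 2 and 3 without a computer, and we prove the conjecture that $\mathrm{NG}(q,4)$ contains $\Theta(q^{16})$ copies of $K_{4,6}$.

## 1. Introduction

Let $q$ be a power of a prime $p$ and let $t\ge2$. Write $F=\mathbb F_q$ and $K=\mathbb F_{q^{t-1}}$, and let $N:K\to F$ be the norm. The *projective norm graph* $\mathrm{NG}(q,t)$ has vertex set $K\times F^*$, with $(A,a)$ adjacent to $(X,x)$ when $N(A+X)=ax$. Loops are kept when counting common neighbours. A copy of $K_{4,6}$ always has ten distinct vertices.

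### Known results

Alon, Rónyai and Szabó [1], building on Kollár, Rónyai and Szabó [6], proved that $\mathrm{NG}(q,t)$ contains no $K_{t,(t-1)!+1}$. Grosu [5] showed that this is sharp for $t=4$ when $q$ lies in a set of primes of density $1/9$. Bayer, Mészáros, Rónyai and Szabó [2] then proved the following two theorems.

**Theorem A** ([2, Theorem 2]). *If $p\ge5$, then $\mathrm{NG}(q,4)$ contains at least $(q^3-1)(q-1)(q^3-24)$ copies of $K_{4,6}$.*

For a vertex set $U$, let $\deg U$ be its number of common neighbours. Put $\xi(U)=1$ if all second coordinates in $U$ are equal, and $\xi(U)=0$ otherwise. Let $\rho(g)$ be the number of distinct roots in $F$ of a polynomial $g$.

**Theorem B** ([2, Theorem 1]). *Let $U=\{(A_i,a_i)\}$ be a set of vertices of $\mathrm{NG}(q,t)$ with distinct first coordinates.*

*(a) If $|U|=2$, then $\deg U=\frac{q^{t-1}-1}{q-1}-\xi(U)$.*

*(b) If $|U|=3$ and $t\ge3$, put*
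$$c_1=\frac{a_1}{a_3}N\Big(\frac{A_2-A_3}{A_1-A_2}\Big),\qquad c_2=\frac{a_2}{a_3}N\Big(\frac{A_1-A_3}{A_1-A_2}\Big).$$
*Then*
$$\deg U+\xi(U)=\begin{cases}2-\rho\big(T^2+(1+c_1-c_2)T+c_1\big)&\text{if }t=3,\\ 2q+2-\rho(T^2+T+1)&\text{if }t=4\text{ and }(c_1,c_2)=(1,-1),\\ q^{t-3}+O_t(q^{t-7/2})&\text{otherwise.}\end{cases}$$

*(c) If $|U|=4$ and $t\ge4$, then $\deg U\le6(q^{t-4}+\dots+q+1)$.*

In [2], part (b) is proved for odd $q$, and an analogue for even $q$ is announced. For odd $q$, with $\eta$ the quadratic character, the first two lines equal $1-\eta((1+c_1-c_2)^2-4c_1)$ and $2q+1-\eta(-3)$, which is the form given there.

Mészáros, Rónyai and Szabó [8] later extended the existence of a $K_{4,6}$ to every $q\ge5$, and reported that there is none for $q\le4$. See also the later manuscript [3]. The numbering and comparisons below refer to [2] and [8].

### What is new

We give simpler proofs of both theorems at full strength.

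* **Theorem A (Section 2).** The proof in [2] uses Theorem B(b), five further lemmas and two computations in an appendix. It expresses the number of solutions of a norm system through a quadratic character, and then controls that character. The proof in [8] develops a description of Singer difference sets, and still relies on [2] when $p\equiv1\pmod 3$. We choose the system so that its six solutions can simply be listed. No characters, discriminants, difference sets or congruence cases are needed.
* **Theorem B(b) (Section 3.2).** The key recursion is obtained in [2] by locating the roots and multiple roots of an auxiliary polynomial and averaging over all parameters. We read it off from unique factorisation in $F[T]$.
* **Theorem B(c) (Section 3.1).** We replace the iterated multivariate resultants of [2] by two linear equations.

Section 4 is not needed for Theorems A and B. It proves the following supplement.

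**Theorem C.** *(i) The conclusion of Theorem A holds for every prime power $q\ge5$.*

*(ii) The number of copies of $K_{4,6}$ in $\mathrm{NG}(q,4)$ is $\Theta(q^{16})$ as $q\to\infty$.*

Part (i) recovers the existence theorem of [8] without the computer calculation used there for $q=16$. Part (ii) was conjectured in [8], and is the case $(t,s)=(4,6)$ of [2, Conjecture 3(i)]. I know of no earlier proof of it.

**Borrowed ideas.** The substitution (3) below is the standard one from [1, 2]. After scaling, our system (2) belongs to the family studied in [2, 8], and the last two rows of our table correspond to solutions found there. The pairing $Y\leftrightarrow xy/Y$ in Section 4.1 comes from [8]. Grosu [5] used polynomials $T^{t-1}-T-c$ to construct copies of $K_{t-1,m}$. No result of these papers is assumed.

**The one external estimate.** We use the Lang–Weil bound [7] (see [4] for the affine form). An absolutely irreducible variety in $\mathbb A^m$ over $F$, of dimension $d$ and degree at most $D$, has $q^d+O_{m,D}(q^{d-1/2})$ points over $F$. Any algebraic set of dimension at most $d$ and degree at most $D$ has $O_{m,D}(q^d)$ such points. Theorem B(b) needs this only for plane cubics, where it amounts to Hasse's theorem; [2] uses Weil's bound at the same point. The general case is used only in Theorem C(ii).

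## 2. Proof of Theorem A

**Lemma 1.** *Let $p\ge5$ and $K=\mathbb F_{q^3}$. There are distinct $B_1,B_2,B_3\in K$ and elements $b_1,b_2,b_3\in F^*$ such that the system*
$$N(Y+B_i)=b_i\qquad(i=1,2,3)\tag{1}$$
*has six distinct solutions $Y\in K$.*

*Proof.* The map $u\mapsto u^3-u$ on $F$ sends $0,1,-1$ to $0$, so it misses some value $c\neq0$. Then $f=T^3-T-c$ is irreducible. Let $x$, $y=x^q$, $z=y^q$ be its roots in $K$. We have
$$x+y+z=0,\qquad xy=z^2-1,\qquad N(x)=N(y)=N(z)=c.$$
For $e\in\{0,1,-1\}$, the elements $e-x$, $e-y$, $e-z$ have norm $f(e)=-c$. The elements $x-y$, $y-z$, $z-x$ are conjugate, so they have equal norms. Also $N(-1)=-1$. Hence every $Y$ in the table below satisfies
$$N(Y)=c,\qquad N(Y+x)=N(Y+y)=-c.\tag{2}$$

$$
\begin{array}{c|c|c}
Y&Y+x&Y+y\\ \hline
z+e\quad(e=0,\pm1)&e-y&e-x\\[4pt]
xy/z&-x^2/z&-y^2/z\\[4pt]
x\,\dfrac{y-z}{z-x}&-x\,\dfrac{x-y}{z-x}&-z\,\dfrac{x-y}{z-x}\\[10pt]
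y\,\dfrac{z-x}{y-z}&-z\,\dfrac{x-y}{y-z}&-y\,\dfrac{x-y}{y-z}
\end{array}
$$

Since $xy=z^2-1$, the six values of $Y-z$ are
$$0,\quad 1,\quad -1,\quad \frac1{0-z},\quad\frac1{x-z},\quad\frac1{y-z}.$$
The first three are distinct because $p\ne2$. The last three have distinct denominators. These denominators are nonzero and have trace $0$, so they lie outside $F$ because $p\ne3$. Thus all six values are distinct. ∎

To pass to the graph we use a substitution that is valid for every $t$. Fix a vertex $(A,a)$. For $B,Y\in K^*$ and $b\in F^*$, put
$$L(B,b)=\Big(\frac1B+A,\ \frac{ab}{N(B)}\Big),\qquad R(Y)=\Big(\frac1Y-A,\ \frac1{aN(Y)}\Big).\tag{3}$$
The neighbours of $(A,a)$ are exactly the vertices $R(Y)$. Since $1/B+1/Y=(Y+B)/(BY)$,
$$L(B,b)\text{ is adjacent to }R(Y)\iff N(Y+B)=b.\tag{4}$$

*Proof of Theorem A.* Call a tuple $(B_1,B_2,B_3,Y_1,\dots,Y_6)\in(K^*)^9$ *good* if the $B_i$ are distinct and the $Y_j$ are distinct solutions of (1) for some $b_i\in F^*$.

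For a good tuple, the four distinct vertices $(A,a)$, $L(B_i,b_i)$ are all adjacent to the six distinct vertices $R(Y_j)$. There are 24 ways for a first coordinate on one side to equal one on the other side. As $p$ is odd, each of these equations determines $A$. So at least $(q^3-24)(q-1)$ choices of $(A,a)$ give a copy of $K_{4,6}$.

Now take $B_i,Y_j$ from Lemma 1. For each $\lambda\in K^*$, the tuple $(\lambda B_i+s,\ \lambda Y_j-s)$ is good for all but at most nine $s\in K$. The first three vertices of the side of size four determine $A,a,\lambda,s$, so each copy arises at most $4\cdot3\cdot2=24$ times. The number of copies is therefore at least
$$\frac{q^3-9}{24}\,(q^3-1)(q-1)(q^3-24),$$
and $q^3-9>24$. ∎

## 3. Proof of Theorem B

Put $n=t-1$ and $m=|U|$, and use (3) with $(A,a)=(A_m,a_m)$. For $i<m$ we have $(A_i,a_i)=L(B_i,b_i)$, where
$$B_i=\frac1{A_i-A_m},\qquad b_i=\frac{a_i}{a_m}N(B_i).$$
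The $B_i$ are distinct and the $b_i$ are nonzero. By (4), $\deg U$ is the number of nonzero solutions of
$$N(Y+B_i)=b_i\qquad(1\le i<m).\tag{5}$$
Moreover, $Y=0$ is a solution exactly when all the $a_i$ are equal. So (5) has exactly $\deg U+\xi(U)$ solutions in $K$.

Part (a) follows, because $N:K^*\to F^*$ is a surjective homomorphism.

### 3.1. Four vertices

Translate $Y$ so that $B_3=0$. Put $M=1+q+\dots+q^{n-3}$, and write $Z'=Z^{q^{n-2}}$ and $Z''=Z^{q^{n-1}}$, so that $N(Z)=Z^MZ'Z''$. A solution of (5) satisfies
$$(Y'+B_i')(Y''+B_i'')=b_i(Y+B_i)^{-M}\qquad(i=1,2,3).$$
The third equation reads $Y'Y''=b_3Y^{-M}$. Subtracting it from the other two gives the linear equations
$$B_i''\,Y'+B_i'\,Y''=\ell_i(Y)\qquad(i=1,2),$$
where $\ell_i(T)=b_i(T+B_i)^{-M}-b_3T^{-M}-B_i'B_i''$. With $\Delta=B_2'B_1''-B_1'B_2''$, they imply
$$\Delta Y'=B_2'\ell_1(Y)-B_1'\ell_2(Y),\qquad \Delta Y''=B_1''\ell_2(Y)-B_2''\ell_1(Y).$$
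Multiplying these two identities shows that $Y$ is a root of
$$E(T)=\Big[(B_2'\ell_1-B_1'\ell_2)(B_1''\ell_2-B_2''\ell_1)-\Delta^2b_3T^{-M}\Big]\prod_{i=1}^3(T+B_i)^{2M}.\tag{6}$$
This is a polynomial of degree at most $6M$. Only the term containing $\ell_1^2$ contributes to its value at $-B_1$, so
$$E(-B_1)=-B_2'B_2''\,b_1^2\,\big(B_1(B_2-B_1)\big)^{2M}\ne0.$$
Hence $E\neq 0$, and (5) has at most $6M$ solutions. This proves (c). ∎

### 3.2. Three vertices

For $a,b\in F^*$ and $d\ge1$, let $S_d(a,b)$ be the number of $X\in\mathbb F_{q^d}$ such that $X$ and $X+1$ have norms $a$ and $b$ over $F$. The substitution $X=(Y+B_1)/(B_2-B_1)$ in (5) gives
$$\deg U+\xi(U)=S_n(c_1,c_2).$$

The following recursion is [2, Lemma 3(iv)] in different variables. We prove it by Chebyshev's classical argument, applied to polynomials.

**Lemma 2.** *For $n\ge2$,*
$$S_n(a,b)+\sum_{u\in F\setminus\{0,-1\}}S_{n-1}\Big(\frac au,\frac b{u+1}\Big)=2(q^{n-2}+\dots+q+1).$$

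*Proof.* For monic $D\in F[T]$, put $\Lambda(D)=\deg\pi$ if $D$ is a positive power of a monic irreducible $\pi$, and $\Lambda(D)=0$ otherwise. If $\deg D=d$, exactly $\Lambda(D)$ elements $X\in\mathbb F_{q^d}$ satisfy $\prod_{j=0}^{d-1}(T+X^{q^j})=D$. So $S_d(a,b)$ is the sum of $\Lambda(D)$ over monic $D$ of degree $d$ with $D(0)=a$ and $D(1)=b$. Likewise, the sum over those with $D(0)D(1)\ne0$ is $q^d-2$.

There are $q^{n-2}$ monic $P$ of degree $n$ with $P(0)=a$ and $P(1)=b$. By unique factorisation, each satisfies $\sum_{D\mid P}\Lambda(D)=n$. Add these identities and group the terms by $d=\deg D$.

* The terms with $d=n$ give $S_n(a,b)$.
* The terms with $d=n-1$ have $P/D=T+u$ with $u\neq0,-1$. They give the sum in the lemma.
* For $1\le d\le n-2$, each $D$ with $D(0)D(1)\neq0$ has $q^{n-d-2}$ possible cofactors $P/D$. These terms give $(q^d-2)q^{n-d-2}$.

The left side of the lemma therefore equals $nq^{n-2}-\sum_{d=1}^{n-2}(q^{n-2}-2q^{n-d-2})$, which is the right side. ∎

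*The case $n=2$.* We have $S_1(a,b)=1$ if $b=a+1$, and $S_1(a,b)=0$ otherwise. So the sum in Lemma 2 counts the roots in $F$ of
$$G(u)=(u+1)(u+a)-bu=u^2+(1+a-b)u+a.$$
(Neither $0$ nor $-1$ is a root, since $G(0)=a$ and $G(-1)=b$.) Thus $S_2(a,b)=2-\rho(G)$, as claimed.

*The case $n=3$.* Insert this formula into Lemma 2. We get $S_3(a,b)=6+C$, where $C$ counts the pairs $(u,v)\in F^2$ with $u\ne0,-1$ and
$$v^2+\Big(1+\frac au-\frac b{u+1}\Big)v+\frac au=0.$$
With $s=u(u+1)v$, this is the plane cubic
$$s^2+G(u)\,s+au(u+1)^2=0.\tag{7}$$

Suppose (7) factors over $\overline F$. The factorisation has the form $(s+P)(s+Q)$, where $P,Q\in\overline F[u]$ satisfy $P+Q=G$ and $PQ=au(u+1)^2$. Since $G(-1)\ne0$, one of them, say $P$, is divisible by $(u+1)^2$. Since $G$ is monic of degree 2, this forces $P=(u+1)^2$ and $Q=au$. Evaluating $G=P+Q$ at $0$ and $-1$ gives $(a,b)=(1,-1)$.

So for $(a,b)\ne(1,-1)$ the cubic is absolutely irreducible, and $S_3(a,b)=q+O(\sqrt q)$. For $(a,b)=(1,-1)$ it is $(s+(u+1)^2)(s+u)=0$. Then $C=2(q-2)-\rho(T^2+T+1)$, so $S_3(1,-1)=2q+2-\rho(T^2+T+1)$.

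*The case $n\ge4$.* By induction, each of the $q-2$ summands in Lemma 2 is $q^{n-3}+O(q^{n-7/2})$. The only possible exception is the summand $u=a$ when $n=4$, which is $O(q)$. Hence $S_n(a,b)=q^{n-2}+O(q^{n-5/2})$. This completes the proof of Theorem B. ∎

## 4. Supplement: proof of Theorem C

In this section $K=\mathbb F_{q^3}$.

### 4.1. Characteristics 2 and 3

Let $p\in\{2,3\}$ and $q\ge5$. It suffices to prove the conclusion of Lemma 1. Indeed, the rest of Section 2 used that $p$ is odd only to make the two sides disjoint. For $p=2$ this is automatic, because the graph has no loops.

We replace $T^3-T-c$ by a cubic $f_r=T(T-1)(T-r)+1$ with $r\in F$.

**Step 1: some $f_r$ with $r\ne0,-1$ is irreducible.** The cubic $f_r$ is reducible exactly when $r$ is a value of
$$\varphi(u)=u+\frac1{u(u-1)},\qquad u\in F\setminus\{0,1\}.$$
If the claim fails, then $\varphi$ is a bijection onto $F\setminus\{0,-1\}$.

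For $p=2$ we have $\varphi(1/(u+1))=\varphi(u)$, while $1/(u+1)=u$ for at most two values of $u$. As $q-2>2$, the map $\varphi$ is not injective.

For $p=3$, use the identity $\varphi(u)^2=u^2+u^{-2}+2u^{-1}+(u-1)^{-2}$. Since $\sum_{u\in F^*}u^j=0$ for $j=-1,\pm2$, it gives $\sum_{u\ne0,1}\varphi(u)^2=-5$. But $\sum_{r\ne0,-1}r^2=-1\neq-5$, so $\varphi$ is not such a bijection.

Fix such an $r$ and put $r^*=-1-r$. Then $r^*\ne0,-1$, and $f_{r^*}(T)=T^3f_r(1/T)$ is also irreducible. Moreover,
$$\text{neither }r\text{ nor }r^*\text{ is a root of }(T-1)(T^2-T+1).\tag{8}$$
By symmetry it is enough to check $r$. For $p=3$ the only root other than $-1$ is $1$, and $f_1(-1)=0$. For $p=2$ we have $r\ne1$ and $r^2+r+1=f_r(r+1)\ne0$.

**Step 2: three pairs of solutions.** Let $x$, $y=x^q$, $z=y^q$ be the roots of $f_r$. Then $xyz=-1$ and $x+y+z=1+r$. Consider (2) with $c=-1$.

1. The elements $z-1$ and $z-r$ are solutions. Indeed, $f_r(1)=f_r(r)=1$, and the corresponding values of $(Y+x,Y+y)$ are $(r-y,r-x)$ and $(1-y,1-x)$.
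2. If $Y$ solves the system for $1/x,1/y$, then $1/Y$ solves it for $x,y$, because $1/Y+x=(Y+1/x)\,x/Y$, and likewise for $y$. Applying item 1 to $f_{r^*}$ gives the solutions $(z^{-1}-1)^{-1}$ and $(z^{-1}-r^*)^{-1}$.
3. The last two rows of the table are solutions. Their verification used only that $x,y,z$ are distinct conjugates of norm $c$.

**Step 3: the six solutions are distinct.** First, $z^2\ne xy$, since otherwise $z$ would be a root of the reducible cubic $T^3+1$. The two members of each pair are distinct, by (8) and the identity
$$x(y-z)^2-y(z-x)^2=(x-y)(z^2-xy).$$

Each pair has product $xy$, so $(Y+x)(Y+y)/Y=Y+xy/Y+x+y$ is constant on each pair. Its three values are
$$z,\qquad \frac{xy}z,\qquad \frac{z(x-y)^2}{(y-z)(z-x)}.$$
The first two differ because $z^2\neq xy$. The first and third differ because, by (8),
$$(x-y)^2-(y-z)(z-x)=(x+y+z)^2-3(xy+yz+zx)=r^2-r+1\ne0.$$
Equality of the second and third is equivalent to the vanishing of this same expression at $1/x,1/y,1/z$. That is excluded by (8) for $r^*$. This proves Theorem C(i). ∎

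### 4.2. The number of copies

Two vertices with the same first coordinate have no common neighbour. So by Theorem B(c), a copy of $K_{4,6}$ is determined by its side of size four. This gives the upper bound $O(q^{16})$.

For the lower bound, identify $K$ with $F^3$, so that $N$ is a cubic form. Let $V\subset\mathbb A^{27}$ be the algebraic set of tuples $(B_1,B_2,B_3,Y_1,\dots,Y_6)$ satisfying the 15 equations
$$N(Y_j+B_i)=N(Y_1+B_i)\qquad(1\le i\le3,\ 2\le j\le6).$$
For $q\ge5$ we have constructed a good tuple $\mathbf v\in V(F)$. We show that it is a smooth point of $V$.

Suppose that, for this tuple, the derivative of $Y\mapsto(N(Y+B_i))_{i\le3}$ is singular at some $Y_j$. Then for some $\delta\in K^*$, the element $Y_j+\varepsilon\delta$ solves (1) in the ring $K[\varepsilon]/(\varepsilon^2)$. Here $N(Z)=ZZ'Z''$, where the two conjugations fix $\varepsilon$. The elimination in Section 3.1, with $M=1$, is valid in this ring. So, after the translation made there, $E(Y_j+\varepsilon\delta)=0$, and $Y_j$ is a multiple root of $E$. This is impossible, because $E$ is a nonzero polynomial of degree at most 6 with six distinct roots.

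The Jacobian of the 15 equations with respect to $Y_2,\dots,Y_6$ is block diagonal, and we have just shown that its blocks are invertible at $\mathbf v$. So $\mathbf v$ is smooth, and it lies on a unique irreducible component $W$ of $V$ over $\overline F$, of dimension 12. Frobenius fixes $\mathbf v$ and hence preserves $W$, so $W$ is defined over $F$. By Bézout's inequality, $\deg W\le3^{15}$. The Lang–Weil bound gives
$$|W(F)|=q^{12}+O(q^{23/2}).$$

At a point of $W(F)$ that is not good, one of the norms
$$N(B_i),\quad N(Y_j),\quad N(Y_1+B_i),\quad N(B_i-B_k)\ (i\ne k),\quad N(Y_j-Y_l)\ (j\ne l)$$
vanishes. None of these cubic forms vanishes at $\mathbf v$, so there are only $O(q^{11})$ such points.

By Section 2, each good tuple gives at least $(q^3-24)(q-1)$ labelled copies of $K_{4,6}$. By (3), a labelled copy determines both $(A,a)$ and the tuple. Hence $\mathrm{NG}(q,4)$ contains at least
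$$\big(1-O(q^{-1/2})\big)\,\frac{q^{16}}{4!\,6!}$$
copies of $K_{4,6}$. This proves Theorem C(ii). ∎

## References

[1] N. Alon, L. Rónyai and T. Szabó, *Norm-graphs: variations and applications*, J. Combin. Theory Ser. B 76 (1999), 280–290.

[2] T. Bayer, T. Mészáros, L. Rónyai and T. Szabó, *Exploring projective norm graphs*, arXiv:1908.05190 (2019).

[3] T. Bayer, T. Mészáros, L. Rónyai and T. Szabó, *Subgraphs of the projective norm graph*, manuscript (2021), page.mi.fu-berlin.de/szabo/PDF/SubgraphsPNG.pdf.

[4] S. R. Ghorpade and G. Lachaud, *Étale cohomology, Lefschetz theorems and number of points of singular varieties over finite fields*, Mosc. Math. J. 2 (2002), 589–631; corrected version arXiv:0808.2169.

[5] C. Grosu, *A note on projective norm graphs*, arXiv:1607.01141 (2016).

[6] J. Kollár, L. Rónyai and T. Szabó, *Norm-graphs and bipartite Turán numbers*, Combinatorica 16 (1996), 399–406.

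[7] S. Lang and A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954), 819–827.

[8] T. Mészáros, L. Rónyai and T. Szabó, *Singer difference sets and the projective norm graph*, arXiv:1908.05591 (2019).
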